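\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\hb}{[\![\hbar]\!]}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tp}{\mathrm T_{\mathrm{poly}}}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}

\title[Generators and relations without branes]{Generators and relations for the Kontsevich star product, without branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calaque, Felder and Rossi, conjectured by Shoikhet, which presents the star algebra of a polynomial Poisson structure by generators and relations.
\end{abstract}
\maketitle

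\section{Introduction}

Let $V$ be a finite dimensional complex vector space with basis $\{x_i\}$, and let $\pi$ be a polynomial Poisson structure on $V^*$. The formality theorem attaches to $\pi_\hbar=\hbar\pi$ two associative algebras over $\mathbb C\hb$.

\medskip

One is Kontsevich's star algebra $A_\hbar=(\mathrm S(V)\hb,\star)$, see \cite{K}.

\medskip

The other was introduced by Shoikhet \cite{Sh1}. The graded Fourier transform turns $\pi_\hbar$ into a polyvector field $\widehat{\pi_\hbar}$ on $V[1]$, whose quantization \cite{CF} is a possibly curved $A_\infty$-deformation $B_\hbar$ of $\wedge(V^*)$. The transposes of its structure maps $(V^*)^{\otimes k}\to\wedge^2(V^*)\hb$ add up to elements
\begin{equation}\label{eq-first}
\delta_\hbar(x_{ij})=x_i\otimes x_j-x_j\otimes x_i-\hbar\Sym(\pi_{ij})+O(\hbar^2)
\end{equation}
of $\mathrm T(V)\hb$, where $\pi_{ij}=\{x_i,x_j\}$ and $\Sym\colon \mathrm S(V)\to\mathrm T(V)$ is symmetrization. One then divides $\mathrm T(V)\hb$ by the ideal $\mathcal I_\star$ which these elements generate. When $\pi$ is constant, for instance, $\star$ is the Moyal product and \eqref{eq-first} gives the canonical commutation relations.

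Shoikhet conjectured in \cite[Subsection 2.6]{Sh1} that the two algebras are always isomorphic. Our aim is a new proof of the following answer, due to Calaque, Felder and Rossi \cite[Theorem 1.1]{CFR}.

\begin{Thm}[see Theorem \ref{t-main}]\label{main}
For every polynomial Poisson structure $\pi$ on $V^*$ there is a $\mathbb C\hb$-linear map $\mathrm L=\Sym+O(\hbar)$ from $\mathrm S(V)\hb$ to $\mathrm T(V)\hb$ which induces an isomorphism of algebras $A_\hbar\to\mathrm T(V)\hb/\mathcal I_\star$.
\end{Thm}

\begin{Rem}
We prove this, as in \cite{CFR}, for every formal Poisson structure $\pi_\hbar=\hbar\pi+\hbar^2\pi_2+\cdots$ whose coefficients are polynomial bivector fields.
\end{Rem}

The proof in \cite{CFR}, the only one we know of, rests on the formality theorem for two branes \cite{CFFR}. This requires new propagators, graphs with short loops and a new analysis of boundary strata. It produces an $A_\infty$-bimodule, whose derived left action must then be shown to be a quasi-isomorphism. The later papers \cite{FRW,CLS} work in the same framework. For quadratic $\pi$ and Tamarkin's formality morphism, Koszul duality was established in \cite{Sh2}, also by deforming a bimodule.

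We use only the graded formality theorem, which is already needed to define $\mathcal I_\star$, and we apply it to the product $V^*\times V[1]$. It suffices to find elements $X_i=x_i+O(\hbar)$ of $A_\hbar$ obeying the relations \eqref{eq-first}. If $\{\xi^i\}$ is the dual basis, this means that $\sum X_i\xi^i$ is a Maurer--Cartan element, or twisting cochain, in $A_\hbar^{\mathrm{op}}\otimes B_\hbar$. A dimension count shows that this tensor product is exactly the quantization of $\widehat{\pi_\hbar}-\pi_\hbar$. The main observation is that two linear gauge transformations bring $\widehat{\pi_\hbar}-\pi_\hbar$ to the form
\[
\pi_\hbar\left(x+\tfrac q2,\,\xi-\tfrac p2\right)-\pi_\hbar\left(x-\tfrac q2,\,\xi+\tfrac p2\right),\qquad p=\partial_x,\quad q=\partial_\xi,
\]
which is odd in $(p,q)$. By the mirror symmetry of the upper half-plane, the quantization of such an element has no curvature. Hence it admits the Maurer--Cartan element $0$, and undoing the gauge transformations turns $0$ into $\sum X_i\xi^i$. No new integral appears, and the Koszul property of $\mathrm S(V)$ is not used.

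Section~\ref{s-2} recalls the formality theorem, draws three elementary consequences from it, and proves Theorem~\ref{main}. In Section~\ref{s-3} we look at Poisson structures which are homogeneous of degree $0$, $1$ or $2$.

\section{A deformation of the Koszul twisting cochain}\label{s-2}

\subsection{$A_\infty$-structures and Maurer--Cartan elements}\label{ss-2-1}
Over $\mathbb C\hb$, maps are continuous, and tensor products and ideals are completed, for the $\hbar$-adic topology. Let $C$ be a graded vector space and $s\colon C\to C[1]$ the suspension. A coderivation $D$ of the counital tensor coalgebra $\mathrm T(C[1])$ amounts to a sequence of Taylor components $D^k\colon C[1]^{\otimes k}\to C[1]$, $k\geq0$. As in \cite{CFR}, we abbreviate $s^{-1}D^k(sc_1\otimes\cdots\otimes sc_k)$ to $D^k(c_1|\cdots|c_k)$. Let $\mathfrak D(C)$ be the graded Lie algebra of coderivations with finitely many non-zero components.

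By an {\em $A_\infty$-structure} we mean an element $\dd\in\mathfrak D(C)\hb$ of degree $1$ with $[\dd,\dd]=0$. Explicitly, for all $k\geq0$,
\begin{equation}\label{eq-ainf}
\sum_{0\leq i\leq j\leq k}(-1)^{|c_1|+\cdots+|c_i|-i}\,
\dd^{k-j+i+1}\big(c_1|\cdots|c_i|\dd^{j-i}(c_{i+1}|\cdots|c_j)|c_{j+1}|\cdots|c_k\big)=0.
\end{equation}
The {\em curvature} $\dd^0$ need not vanish.

For $D\in\mathfrak D(C)\hb$, $a\in C^1\hb$ and $c\in C\hb$ put
\[
D(a)=\sum_{k\geq0}D^k(a|\cdots|a),\qquad
D(a;c)=\sum_{k,l\geq0}D^{k+l+1}(\underbrace{a|\cdots|a}_{k}|c|\underbrace{a|\cdots|a}_{l}).
\]
Both sums are finite modulo each power of $\hbar$. Since $sa$ has degree $0$, we have for every $\Lambda\in\mathfrak D(C)\hb$ of degree $0$
\begin{equation}\label{eq-comm}
[\Lambda,D](a)=\Lambda(a;D(a))-D(a;\Lambda(a)).
\end{equation}

\begin{Def}
A {\em Maurer--Cartan element} of an $A_\infty$-structure $\dd$ is an element $a\in C^1\hb$ with $\dd(a)=0$.
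\end{Def}

Thus $0$ is a Maurer--Cartan element precisely when the curvature vanishes.

\subsection{The graded formality theorem and three consequences}\label{ss-2-2}
Let now $C=\mathbb C[y_r]$ be a free graded commutative algebra on finitely many generators. Its product defines the $A_\infty$-structure $\mu$ whose only component is $\mu^2(c_1|c_2)=(-1)^{|c_1|}c_1c_2$. The algebra of polyvector fields is $\Tp(C)=\mathbb C[y_r,\theta_r]$, where $\theta_r$ stands for $\partial/\partial y_r$ and has degree $1-|y_r|$. A {\em $k$-vector field} is an element which is a homogeneous polynomial of order $k$ in the $\theta_r$. The Schouten bracket is the biderivation of degree $-1$ with $[\theta_r,y_r]=-[y_r,\theta_r]=1$, the other brackets of generators being zero.

A graph $\Gamma\in\mathcal G_{n,k}$ has $n\geq1$ numbered vertices of the first type, $k\geq0$ numbered vertices of the second type, and $2n+k-2$ directed edges. Every edge starts at a vertex of the first type, and there are neither short loops nor repeated edges. Let $\mathcal C_{n,k}$ be the space of configurations of $n$ points in the upper half-plane $\mathbb H$ and $k$ increasing points on $\mathbb R$, modulo real translations and dilations. It has dimension $2n+k-2$, and the weight of $\Gamma$ is
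\[
w_\Gamma=\int_{\mathcal C_{n,k}}\ \bigwedge_{u\to v}\omega(z_u,z_v),\qquad
\omega(z,z')=\frac1{2\pi}\,d\arg\frac{z'-z}{z'-\bar z}.
\]
The operator $\mathcal O_\Gamma$ places $\gamma_1,\dots,\gamma_n\in\Tp(C)$ and $c_1,\dots,c_k\in C$ at the vertices. For each edge $u\to v$ it applies $\sum_r\pm(\partial/\partial\theta_r)_u(\partial/\partial y_r)_v$, with a sign depending on $|y_r|$. It then multiplies all factors and sets $\theta=0$. The same ordering of the edges is used in $w_\Gamma$ and in $\mathcal O_\Gamma$.

The next theorem is the only result on which our proof depends. It is due to Kontsevich \cite[Section 6]{K}; the graded case, with all signs, is in \cite[Section 4 and Appendix]{CF}.

\begin{Thm}\label{t-form}
There is an $L_\infty$-morphism $\U$ from $\Tp(C)[1]$, with zero differential, to $\mathfrak D(C)$, with differential $[\mu,\,\cdot\,]$, given by
\[
\U_n(\gamma_1,\dots,\gamma_n)^k(c_1|\cdots|c_k)=\pm\sum_{\Gamma\in\mathcal G_{n,k}}w_\Gamma\,\mathcal O_\Gamma(\gamma_1,\dots,\gamma_n,c_1,\dots,c_k).
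\]
Apart from the Koszul sign caused by suspending the $c_i$, the sign depends only on $n$, $k$ and the degrees of the $\gamma_i$. The map $\U_1$ is the Hochschild--Kostant--Rosenberg map: for a $k$-vector field $\gamma$, the only component of $\U_1(\gamma)$ is\footnote{This fixes our sign conventions. As $\U_1$ preserves brackets in cohomology, \eqref{eq-hkr} is forced by its case $k=0$, namely $\U_1(f)^0=f$. The choice $\U_1(f)^0=-f$ differs from ours by the automorphism which multiplies $k$-vector fields by $(-1)^{k-1}$.}
\begin{equation}\label{eq-hkr}
\U_1(\gamma)^k(c_1|\cdots|c_k)=\tfrac1{k!}[\cdots[[\gamma,c_1],c_2],\dots,c_k].
\end{equation}
\end{Thm}

Call $\gamma\in\hbar\Tp(C)\hb$ a {\em Poisson element} if it has degree $2$ and $[\gamma,\gamma]=0$. For such an element put
\[
\dd_\gamma=\mu+\sum_{n\geq1}\frac1{n!}\U_n(\gamma,\dots,\gamma),\qquad
\U'_\gamma(\lambda)=\sum_{n\geq0}\frac1{n!}\U_{n+1}(\gamma,\dots,\gamma,\lambda).
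\]
The $L_\infty$-relations, evaluated on $(\gamma,\dots,\gamma)$ and on $(\gamma,\dots,\gamma,\lambda)$, say that $\dd_\gamma$ is an $A_\infty$-structure and that
\begin{equation}\label{eq-tangent}
\U'_\gamma([\gamma,\lambda])=[\dd_\gamma,\U'_\gamma(\lambda)].
\end{equation}
If $C$ is concentrated in degree $0$, then $\gamma$ is a bivector field, and the only component of $\dd_\gamma$ is the star product $f\star_\gamma g=\dd^2_\gamma(f|g)$, which has unit $1$.

Our first lemma comes from reflecting $\mathbb H$. Part $(i)$ is the well-known parity property of the star product. For linear Poisson structures, involutions of $\mathbb H$ have been used to prove the vanishing of a curvature in \cite[Section 3]{CRT}.

\begin{Lem}\label{l-parity}
Let $\gamma$ be a Poisson element.
\begin{enumerate}
\item[$(i)$] If $C$ is concentrated in degree $0$, then $f\star_{-\gamma}g=g\star_\gamma f$.
\item[$(ii)$] If $\gamma$ changes sign under $\theta\mapsto-\theta$, then $\dd_\gamma^0=0$.
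\end{enumerate}
\end{Lem}

\begin{proof}
The reflection $z\mapsto-\bar z$ changes the sign of $\omega$. For $k=0$ and $k=2$ the number of edges is even, so these signs cancel.

$(i)$ Fix the two real points at $\pm1$, so that $\mathcal C_{n,2}$ is open in $\mathbb H^n$. The reflection exchanges them and multiplies the orientation by $(-1)^n$. Hence exchanging the two vertices of the second type multiplies $w_\Gamma$ by $(-1)^n$, which is the claim.

$(ii)$ Fix the first point at $\sqrt{-1}$, so that $\mathcal C_{n,0}$ is open in $\mathbb H^{n-1}$. The reflection gives $w_\Gamma=(-1)^{n-1}w_\Gamma$, so the weights in $\mathcal G_{n,0}$ vanish for even $n$. On the other hand, $\mathcal O_\Gamma(\gamma,\dots,\gamma)$ vanishes unless an odd number of edges starts at each vertex. As there are $2n-2$ edges, this forces $n$ to be even.
\end{proof}

The second lemma uses the usual dimension count:
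\begin{itemize}
\item[(D)] {\em If $l\geq1$ vertices of the first type and $j\geq0$ vertices of the second type are joined among themselves by more than $2l+j-2$ edges, then $w_\Gamma=0$.}
\end{itemize}
Indeed, the product of the forms attached to these edges is pulled back from $\mathcal C_{l,j}$, and its degree exceeds the dimension of that space.

\begin{Lem}\label{l-product}
Let $C=A\otimes B$, where $A$ and $B$ are free graded commutative algebras and $A$ is concentrated in degree $0$. Let $\alpha$ and $\beta$ be Poisson elements for $A$ and $B$ respectively. Then $\alpha+\beta$ is a Poisson element for $C$, and for $k\geq0$, $f_i\in A$, $b_i\in B$,
\[
\dd^k_{\alpha+\beta}(f_1b_1|\cdots|f_kb_k)=(f_1\star_\alpha\cdots\star_\alpha f_k)\ \dd^k_\beta(b_1|\cdots|b_k).
\]
\end{Lem}

\begin{proof}
Since $\alpha$ and $\beta$ involve disjoint sets of variables, $[\alpha,\beta]=0$. Write $\dd=\dd_{\alpha+\beta}$ and expand the left-hand side in graphs with $n'$ vertices carrying $\alpha$ and $n''$ vertices carrying $\beta$. In a non-zero term no edge joins an $\alpha$-vertex to a $\beta$-vertex. The $\alpha$-vertices emit $2n'$ edges, which differentiate only variables of $A$. The $\beta$-vertices emit the other $2n''+k-2$ edges, which differentiate only variables of $B$.

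Suppose first that all $f_i$ equal $1$. Then $2n'$ edges join the $\alpha$-vertices among themselves, so $n'=0$ by (D). Therefore
\begin{equation}\label{eq-B}
\dd^k(b_1|\cdots|b_k)=\dd_\beta^k(b_1|\cdots|b_k),\qquad k\geq0.
\end{equation}

Suppose instead that some $b_i$ equals $1$. Then $2n''+k-2$ edges join the $\beta$-vertices and $k-1$ vertices of the second type, so $n''=0$ by (D). There are then no such edges, that is, $k=2$. The remaining graphs are those of $\star_\alpha$, and the $b_i$ enter only through their product and the suspension sign, as they do in $\mu$. Extend $\star_\alpha$ to $C\hb$ by $(fb)\star_\alpha(f'b')=(f\star_\alpha f')bb'$. We have shown that, for $f\in A$ and $c\in C$,
\[
\dd^2(f|c)=f\star_\alpha c,\qquad \dd^2(c|f)=(-1)^{|c|}c\star_\alpha f,\qquad
\dd^k(\cdots|f|\cdots)=0\quad(k\neq2).
\]

Now apply \eqref{eq-ainf} to $(c_1,\dots,c_j,f,c_{j+1},\dots,c_k)$, where $0\leq j<k$. The operation which receives $f$ must be $\dd^2$, so only two terms survive. They give
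\begin{align*}
\dd^k(\cdots|c_j|f\star_\alpha c_{j+1}|\cdots)&=\dd^k(\cdots|c_j\star_\alpha f|c_{j+1}|\cdots)&&\text{if }j>0,\\
\dd^k(f\star_\alpha c_1|c_2|\cdots|c_k)&=f\star_\alpha\dd^k(c_1|\cdots|c_k)&&\text{if }j=0.
\end{align*}
With these rules we move $f_k,\dots,f_1$ successively to the left and out of $\dd^k$, and we conclude by \eqref{eq-B}.
\end{proof}

The third lemma is a form of the familiar principle that $L_\infty$-morphisms respect gauge equivalence \cite[Section 4]{K}; flows of the same kind are used in \cite{JSW}. We include the proof because our gauge parameter is not divisible by $\hbar$.

\begin{Lem}\label{l-gauge}
Let $\lambda\in\Tp(C)$ have degree $1$ and be either a function or a bivector field with constant coefficients. Let $\gamma$ be a Poisson element such that $\dd_\gamma$ has a Maurer--Cartan element $a=O(\hbar)$. Then $\gamma'=e^{\ad\lambda}\gamma$ is a Poisson element, and $\dd_{\gamma'}$ has a Maurer--Cartan element which is $\lambda+O(\hbar)$ in the first case and $O(\hbar)$ in the second.
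\end{Lem}

\begin{proof}
The derivation $\ad\lambda=[\lambda,\,\cdot\,]$ has degree $0$. It is locally nilpotent, since it lowers the order in $\theta$ in the first case and the order in $y$ in the second. So $\gamma_t=e^{t\ad\lambda}\gamma$ is a family of Poisson elements, polynomial in $t$ at each order in $\hbar$. Put $\dd_t=\dd_{\gamma_t}$ and $\Lambda_t=\U'_{\gamma_t}(\lambda)=\U_1(\lambda)+O(\hbar)$. By \eqref{eq-tangent},
\[
\dot\dd_t=\U'_{\gamma_t}([\lambda,\gamma_t])=[\Lambda_t,\dd_t].
\]

Consider the equation
\begin{equation}\label{eq-flow}
\dot a_t=\Lambda_t(a_t),\qquad a_0=a.
\end{equation}
By \eqref{eq-hkr}, $\U_1(\lambda)(a_t)$ equals $\lambda$ in the first case and is a quadratic form in $a_t$ in the second. Modulo $\hbar$ we may thus take $a_t=t\lambda$, respectively $a_t=0$. With this choice, the coefficient of $\hbar^n$ in $\Lambda_t(a_t)$, for $n\geq1$, involves only coefficients of $a_t$ of order less than $n$. Hence \eqref{eq-flow} is solved recursively by integrating polynomials in $t$.

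By \eqref{eq-comm} and \eqref{eq-flow}, the element $F_t=\dd_t(a_t)$ obeys
\[
\dot F_t=[\Lambda_t,\dd_t](a_t)+\dd_t(a_t;\dot a_t)=\Lambda_t(a_t;F_t),\qquad F_0=0.
\]
In both cases the linear operator $\Lambda_t(a_t;\,\cdot\,)$ vanishes modulo $\hbar$. So $F_t=0$ by induction on the order in $\hbar$, and $a_1$ is the required element.
\end{proof}

\subsection{Quantization of $V^*\times V[1]$ and deformation of the relations}\label{ss-2-3}
Let $A=\mathrm S(V)=\mathbb C[x_i]$, $B=\wedge(V^*)=\mathbb C[\xi^i]$ and $C=A\otimes B$. We write $p^i$ for $\partial/\partial x_i$ and $q_i$ for $\partial/\partial\xi^i$, so that
\[
\Tp(C)=\mathbb C[x,\xi,p,q],\qquad |x_i|=|q_i|=0,\quad |\xi^i|=|p^i|=1.
\]
Fix a Poisson element $\pi_\hbar=\pi_\hbar(x,p)=\hbar\pi+O(\hbar^2)$ for $A$, with $\pi=\sum_{i<j}\pi_{ij}(x)p^jp^i$. The algebra $A_\hbar$ is $A\hb$ with the product $\star=\star_{\pi_\hbar}$, and \eqref{eq-hkr} gives $x_i\star x_j-x_j\star x_i=\hbar\pi_{ij}+O(\hbar^2)$.

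The Fourier transform \cite[Subsection 4.2]{CF} is the bracket preserving algebra isomorphism $\Tp(A)\to\Tp(B)$ with $x_i\mapsto q_i$ and $p^i\mapsto-\xi^i$. As $\pi_\hbar$ is quadratic in $p$, its image is $\widehat{\pi_\hbar}=\pi_\hbar(q,\xi)$. The $A_\infty$-algebra $B_\hbar$ is $B\hb$ with the structure $\dd_{B_\hbar}=\dd_{\widehat{\pi_\hbar}}$, whose components send arguments of degree $1$ to elements of degree $2$. Their transpose defines the elements $\delta_\hbar(x_{ij})\in\mathrm T(V)\hb$:
\begin{equation}\label{eq-delta}
\sum_{i<j}\delta_\hbar(x_{ij})\,\xi^i\xi^j=\sum_{k\geq0}\ \sum_{i_1,\dots,i_k}(x_{i_k}\otimes\cdots\otimes x_{i_1})\ \dd^k_{B_\hbar}(\xi^{i_1}|\cdots|\xi^{i_k}).
\end{equation}
Here $\{x_{ij}\}_{i<j}$ is the basis of $\wedge^2V$ dual to $\{\xi^i\xi^j\}_{i<j}$. Words are read backwards, in accordance with the product of endomorphisms in \cite[Subsection 2.2]{CFR}. Inserting $\mu$ and \eqref{eq-hkr} into \eqref{eq-delta} yields \eqref{eq-first}, which is the normalization of \cite{CFR}.\footnote{If words are read forwards, one must quantize $-\widehat{\pi_\hbar}$ to obtain \eqref{eq-first}, up to an overall sign. Our proof covers this convention as well: replace $\pi_\hbar$ by $-\pi_\hbar$ in Proposition~\ref{p-mc}.} The ideal $\mathcal I_\star$ is the image of the last differential of the deformed cobar complex,
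\[
\delta_\hbar\colon\big(\mathrm T(V)\otimes\wedge^2V\otimes\mathrm T(V)\big)\hb\to\mathrm T(V)\hb,\qquad
u\otimes x_{ij}\otimes v\mapsto u\otimes\delta_\hbar(x_{ij})\otimes v.
\]

\begin{Prop}\label{p-mc}
Let $\gamma=\pi_\hbar(q,\xi)-\pi_\hbar(x,p)$. Then $\dd_\gamma$ has a Maurer--Cartan element $a=\sum_iX_i\xi^i$ with $X_i=x_i+O(\hbar)$ in $A\hb$.
\end{Prop}

\begin{proof}
The function $\tau=\sum_ix_i\xi^i$ and the constant bivector field $\sigma=\sum_iq_ip^i$ have degree $1$. Their non-zero brackets with the generators are
\[
[\tau,p^i]=-\xi^i,\qquad[\tau,q_i]=-x_i,\qquad[\sigma,x_i]=q_i,\qquad[\sigma,\xi^i]=p^i.
\]
Thus $e^{-\ad\tau}$ is the substitution $p\mapsto p+\xi$, $q\mapsto q+x$, and $e^{-\ad\sigma/2}$ is the substitution $x\mapsto x-q/2$, $\xi\mapsto\xi-p/2$. It follows that the Poisson element $\widetilde\gamma=e^{-\ad\sigma/2}e^{-\ad\tau}\gamma$ is
\begin{equation}\label{eq-odd}
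\widetilde\gamma=\pi_\hbar\left(x+\tfrac q2,\,\xi-\tfrac p2\right)-\pi_\hbar\left(x-\tfrac q2,\,\xi+\tfrac p2\right).
\end{equation}
It changes sign under $(p,q)\mapsto(-p,-q)$. By Lemma~\ref{l-parity}, $(ii)$, $0$ is a Maurer--Cartan element of $\dd_{\widetilde\gamma}$.

Since $\gamma=e^{\ad\tau}e^{\ad\sigma/2}\,\widetilde\gamma$, we may apply Lemma~\ref{l-gauge} first with $\lambda=\sigma/2$ and then with $\lambda=\tau$. We obtain a Maurer--Cartan element $a=\tau+O(\hbar)$ of $\dd_\gamma$. It has the stated form because $C^1=\bigoplus_iA\,\xi^i$.
\end{proof}

\begin{Thm}\label{t-main}
The homomorphism of unital $\mathbb C\hb$-algebras
\[
\Phi\colon\mathrm T(V)\hb\to A_\hbar,\qquad x_i\mapsto X_i,
\]
is surjective and has kernel $\mathcal I_\star$. The inverse isomorphism $A_\hbar\to\mathrm T(V)\hb/\mathcal I_\star$ is induced by
\[
\mathrm L=\Sym\circ(\Phi\circ\Sym)^{-1}=\Sym+O(\hbar).
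\]
\end{Thm}

\begin{proof}
We compute $\dd_\gamma(a)$ by Lemma~\ref{l-product}, with $\alpha=-\pi_\hbar$ and $\beta=\widehat{\pi_\hbar}$. By Lemma~\ref{l-parity}, $(i)$, and \eqref{eq-delta},
\[
0=\dd_\gamma(a)=\sum_{k\geq0}\ \sum_{i_1,\dots,i_k}(X_{i_k}\star\cdots\star X_{i_1})\,\dd^k_{B_\hbar}(\xi^{i_1}|\cdots|\xi^{i_k})
=\sum_{i<j}\Phi(\delta_\hbar(x_{ij}))\,\xi^i\xi^j.
\]
Hence $\Phi$ vanishes on $\mathcal I_\star$.

Modulo $\hbar$, $\Phi$ is the projection $\mathrm T(V)\to\mathrm S(V)$. So $\Phi\circ\Sym=\mathrm{id}+O(\hbar)$ is invertible, and $\mathrm L$ is a right inverse of $\Phi$.

Finally, let $\Phi(u)=0$. Modulo $\hbar$, $u$ lies in the ideal generated by the commutators $x_i\otimes x_j-x_j\otimes x_i$. By \eqref{eq-first} we can therefore write $u=\delta_\hbar(w_0)+\hbar u_1$. As $A_\hbar$ has no $\hbar$-torsion, $\Phi(u_1)=0$. Iterating, we find $u=\delta_\hbar(\sum_n\hbar^nw_n)\in\mathcal I_\star$.
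\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{Rem}\label{r-order}
In fact $X_i=x_i+O(\hbar^2)$. For $\lambda=\sigma/2$, the term of order $\hbar$ in \eqref{eq-flow} comes from $\mathcal G_{2,0}$, where all weights vanish by the proof of Lemma~\ref{l-parity}. For $\lambda=\tau$ it comes from $\U_2(\gamma_t,\tau)$. This is zero, because all $k+2$ edges of a graph in $\mathcal G_{2,k}$ would have to start at the vertex carrying $\gamma_t$, and there are only $k+1$ other vertices.
\end{Rem}

\section{Examples}\label{s-3}
Let $\pi_\hbar=\hbar\pi$, with all $\pi_{ij}$ homogeneous of degree $m$. Introduce a second grading in which $x_i$, $q_i$ have degree $1$, $\xi^i$, $p^i$ have degree $-1$, and $\hbar$ has degree $2-m$. The Schouten bracket and the operators $\mathcal O_\Gamma$ preserve it, and $\gamma$, $\sigma$, $\tau$, hence also $a$, have degree $0$. So the coefficient of $\hbar^n$ is homogeneous in $x$ of degree $1+n(m-2)$ in $X_i$, and of degree $2+n(m-2)$ in $\delta_\hbar(x_{ij})$. This is enough to recover the presentations found in \cite[Section 3]{CFR}.

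\subsection{The Weyl algebra}\label{ss-3-1}
For $m=0$ we get $X_i=x_i$ and
\[
\delta_\hbar(x_{ij})=x_i\otimes x_j-x_j\otimes x_i-\hbar\pi_{ij}.
\]
The Moyal powers of an element of $V$ are its ordinary powers. Hence $\Phi\circ\Sym=\mathrm{id}$ and $\mathrm L=\Sym$.

\subsection{Enveloping algebras}\label{ss-3-2}
For $m=1$, $V=\mathfrak g$ is a Lie algebra with bracket $[x_i,x_j]_{\mathfrak g}=\pi_{ij}$. Homogeneity and Remark~\ref{r-order} give $X_i=x_i$. The only correction to \eqref{eq-first} which homogeneity allows is a constant times $\hbar^2$. It comes from $\mathcal G_{2,0}$ and so vanishes:
\[
\delta_\hbar(x_{ij})=x_i\otimes x_j-x_j\otimes x_i-\hbar[x_i,x_j]_{\mathfrak g}.
\]
Thus $\Phi$ induces Kontsevich's isomorphism $\mathrm U_\hbar(\mathfrak g)\to A_\hbar$, which is the identity on $\mathfrak g$ \cite[Subsubsection 8.3.1]{K}. The isomorphism computed in \cite[Subsection 3.2]{CFR} contains in addition a contribution of short loops, proportional to $\mathrm{tr}_{\mathfrak g}\circ\ad$. So our map $\mathrm L$ need not coincide with the one obtained from two branes.

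\subsection{Quadratic duality}\label{ss-3-3}
For $m=2$, the $X_i$ form a basis of $V\hb$ and the $\delta_\hbar(x_{ij})$ lie in $V^{\otimes2}\hb$. Here $\widehat{\pi_\hbar}$ is a bivector field, so $B_\hbar$ is an associative algebra. By \eqref{eq-delta} and Theorem~\ref{t-main}, $A_\hbar$ is a quadratic algebra in the generators $X_i$, and its space of relations is the annihilator of the kernel of the product $(V^*)^{\otimes2}\hb\to\wedge^2(V^*)\hb$ of $B_\hbar$. This is the duality of quadratic relations underlying \cite[Section 8]{CFFR}.

\subsection{A closing remark}\label{ss-3-4}
Formula \eqref{eq-odd} has a geometric reading. Regard $\pi_\hbar$ as a function on the graded symplectic space $M=T^*[1]V^*$. Then $\gamma$ is the difference of its two pull-backs to $M\times\overline M$, where the bar reverses the symplectic form. The two gauge transformations relate the Lagrangian subspace $V^*\times V[1]$ to the diagonal, and in \eqref{eq-odd} the variables $(x,\xi)$ describe the midpoint of a pair of points of $M$. Exchanging the two points fixes the diagonal and reverses the sign of the difference, which is the symmetry we have used. Viewing the diagonal of a product as a boundary condition is the idea known in field theory as the folding trick. Here it is carried out on polyvector fields, before quantization, and this is why Kontsevich's original weights suffice.

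\begin{thebibliography}{99}

\bibitem{CFFR}
D.~Calaque, G.~Felder, A.~Ferrario and C.~A.~Rossi,
{\em Bimodules and branes in deformation quantization},
Compos. Math. {\bf 147} (2011), 105--160.

\bibitem{CFR}
D.~Calaque, G.~Felder and C.~A.~Rossi,
{\em Deformation quantization with generators and relations},
J. Algebra {\bf 337} (2011), 1--12; arXiv:0911.4377.

\bibitem{CF}
A.~S.~Cattaneo and G.~Felder,
{\em Relative formality theorem and quantisation of coisotropic submanifolds},
Adv. Math. {\bf 208} (2007), 521--548; arXiv:math/0501540.

\bibitem{CRT}
A.~S.~Cattaneo, C.~A.~Rossi and C.~Torossian,
{\em Biquantization of symmetric pairs and the quantum shift},
arXiv:1105.5973.

\bibitem{CLS}
R.~Chen, Z.~Li and G.~Sharygin,
{\em Koszul duality with commutation factors in deformation quantization},
arXiv:2612.44995.

\bibitem{FRW}
A.~Ferrario, C.~A.~Rossi and T.~Willwacher,
{\em A note on the Koszul complex in deformation quantization},
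arXiv:1002.2561.

\bibitem{JSW}
B.~Jur\v{c}o, P.~Schupp and J.~Wess,
{\em Nonabelian noncommutative gauge theory via noncommutative extra dimensions},
arXiv:hep-th/0102129.

\bibitem{K}
M.~Kontsevich,
{\em Deformation quantization of Poisson manifolds},
Lett. Math. Phys. {\bf 66} (2003), 157--216.

\bibitem{Sh1}
B.~Shoikhet,
{\em Koszul duality in deformation quantization, I},
arXiv:0706.2381.

\bibitem{Sh2}
B.~Shoikhet,
{\em Koszul duality in deformation quantization and Tamarkin's approach to Kontsevich formality},
arXiv:0805.0174.

\end{thebibliography}

\end{document}
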